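\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Res}{\mathrm{Res}_{\C/\R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Real bialgebraic subvarieties and sharp bounds]{Real bialgebraic subvarieties of locally symmetric varieties, and sharp bounds for non-arithmetic curves}
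\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the quotient of a bounded symmetric domain by a torsion-free lattice, or a simple abelian variety. We classify the real algebraic subvarieties of $X$ that are also algebraic in the universal cover, and we extend to every dimension the existence and finiteness criteria proved by Sheth and Tamiozzo for curves. For curves we replace finiteness by optimal bounds. If $g$ is large, the maximal number of inequivalent bialgebraic curves on a non-arithmetic projective curve of genus $g$ is exactly $3g+2$. The maximal total number is $4g+4$, or $4g+8$ if $g\equiv 1 \bmod 3$, and only the curve $y^2=x^{2g+1}-1$ attains it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation, aims and structure of the article}
The modular $j$-function is real on the imaginary axis. Thus, although it is transcendental, it sends a real algebraic curve into a real algebraic curve. The reason is that the reflection $\tau\mapsto-\bar\tau$ descends to the modular curve. We study how far such symmetries explain all phenomena of this kind, and how many of them there can be.

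\subsubsection{Complex bialgebraic geometry}
A subvariety of a complex variety is called bialgebraic if it is also algebraic in the universal cover. In an abelian variety, these are the translates of abelian subvarieties \cite{Ax72}. In a Shimura variety they are the totally geodesic subvarieties, by work of Ullmo and Yafaev \cite{UY11}. Chan and Mok \cite{CM22} treated compact subvarieties of quotients by arbitrary torsion-free discrete groups.

\subsubsection{Real bialgebraic geometry}
The real version of the question was solved by Tamiozzo \cite{Tam23} for the exponential and the $j$-function, and by Sheth and Tamiozzo \cite[Theorem 1.2.2]{ST25} for every smooth complex curve $X$ that is not simply connected. They show that $X$ contains a real bialgebraic curve if and only if some finite \'etale cover of $X$ has a real model with a real point. They also show that there are infinitely many such curves modulo $\Aut(X)$ if and only if $X$ is a CM elliptic curve or an arithmetic hyperbolic curve.

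We improve this theorem in two directions. In \S\ref{sec:higher} we treat locally symmetric varieties of any dimension, a generalization suggested in the introduction of \cite{ST25}. In \S\ref{sec:count} we determine how large the finite set attached to a non-arithmetic curve can be.

\subsection{Overview of the main results}
A \emph{locally symmetric variety} is a quotient $X=\Gamma\backslash\cD$, where $\cD\subset\C^n$ is a bounded symmetric domain in its Harish-Chandra realization and $\Gamma\subset\Aut(\cD)$ is a torsion-free lattice. We assume neither that $\Gamma$ is arithmetic nor that it is cocompact.

Let $X$ be a locally symmetric variety or an abelian variety, of dimension $n$. Let $p\colon\tilde X\to X$ be its universal cover, with $\tilde X\subset\C^n=\R^{2n}$, and let $Y=\Res X$. An irreducible subvariety $W\subset Y$ of dimension $d$, with $0<d<2n$, is \emph{bialgebraic} if $p(S)\subset W(\R)$ for some semialgebraic set $S\subset\tilde X$ of dimension $d$. We call $W$ \emph{full} if $W(\R)$ lies in no proper complex subvariety of $X$, and \emph{maximal} if it lies in no larger bialgebraic subvariety. Two bialgebraic subvarieties are \emph{equivalent} if an automorphism of $X$ carries one to the other. For $n=1$ we recover the bialgebraic curves of \cite{ST25}, all of which are full and maximal.

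\begin{theorem}\label{thm:class}
Let $X$ be a locally symmetric variety. A subvariety $W\subset Y$ with $0<\dim W<2n$ is bialgebraic if and only if there exist
\begin{enumerate}
\item locally symmetric varieties $X_1$ and $X_2$, possibly reduced to a point,
\item a real model $V$ of $X_2$ with $V(\R)\neq\varnothing$,
\item a finite totally geodesic immersion $f\colon X_1\times X_2\to X$,
\end{enumerate}
such that $W$ is the image of $(\Res X_1)\times V$ under $\Res f$.
\end{theorem}

\begin{theorem}\label{thm:dich}
Let $X$ be a locally symmetric variety with $\Gamma$ irreducible, or a simple abelian variety.
\begin{enumerate}
\item Full bialgebraic subvarieties exist if and only if $X$ has a connected finite \'etale cover $X'$ admitting a real model with a real point. They all have dimension $n$.
\item They form infinitely many equivalence classes if and only if such an $X'$ exists and one of the following holds: $X$ is locally symmetric and $\Gamma$ is arithmetic; or $X$ is abelian and, with a real point as origin, some endomorphism of $X'$ is not defined over $\R$.
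\item If $X$ is locally symmetric, it has infinitely many maximal bialgebraic subvarieties if and only if it has at least one and $\Gamma$ is arithmetic.
\item For every odd prime $\ell$, there is an arithmetic ball quotient of dimension $\ell-1$ without any bialgebraic subvariety.
\end{enumerate}
\end{theorem}

Point (4) shows that the existence conditions in (2) and (3), which are automatic for arithmetic curves, cannot be removed in higher dimension.

For a hyperbolic curve $X$, projective or not, let $b(X)$ be the number of bialgebraic curves and let $c(X)$ be the number of their equivalence classes. Let $T_m$ be the Chebyshev polynomial defined by $T_m(\cos x)=\cos mx$.

\begin{theorem}\label{thm:count}
There is an absolute constant $e_0$ such that the following holds for every non-arithmetic hyperbolic curve $X$ with $e=-\chi(X)\geq e_0$.
\begin{enumerate}
\item We have $b(X)\leq 2e+6+2\gcd(3,e)$. Equality holds if and only if $X$ is the smooth projective curve $y^2=x^{2g+1}-1$, with $e=2g-2$.
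\item We have $c(X)\leq\frac32e+5$. For $e=2g-2$, the smooth projective curve
\[
y^2=(x^2-1)\,T_{2g}(x)
\]
is non-arithmetic and achieves equality.
\end{enumerate}
\end{theorem}

In particular, a projective curve of large genus $g$ that has more than $3g+2$ inequivalent bialgebraic curves has infinitely many.

\begin{remark}\leavevmode
\begin{enumerate}
\item The proof in \cite{ST25} bounds $b(X)$ by the index of $\Gamma$ in its commensurator. With Belolipetsky's bound \cite{Bel97}, this gives $b(X)\leq156(g-1)/7$ for projective $X$. A linear bound for fixed loci of finite subgroups of the commensurator, in real hyperbolic orbifolds of any dimension, is proved in \cite[Theorem 1.3]{BBKS}. We know of no earlier sharp bound.
\item The real models of $X$ itself give at most $2\sqrt g+2$ classes, by a theorem of Natanzon \cite{Nat78}. So almost all the classes on the curve in Theorem \ref{thm:count}(2) come from non-trivial covers.
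\item We have not computed $e_0$, and we do not know whether the two inequalities hold for every $e$. As $b(X)\leq42e$ always, they do hold for every $e$ up to an absolute additive constant. We also do not list the arithmetic lattices satisfying the condition in Theorem \ref{thm:dich}(1). Real forms of Hermitian symmetric spaces are classified in \cite{Jaf75}.
\end{enumerate}
\end{remark}

\subsubsection{Proof strategy}
As in \cite{Tam23,ST25}, we complexify and work in $X\times\bar X$. The monodromy argument of \cite{And92,UY11} shows that $W_\C$ is totally geodesic. The two projections then split its universal cover into three factors. Complex conjugation exchanges two of them, which give $X_1$, and preserves the third, which gives $V$.

For Theorem \ref{thm:count} we count double cosets of reflections in the commensurator. If there are linearly many, theorems of Schlichting, Bergman--Lenstra and Neumann produce a Fuchsian group of bounded covolume with a large abelian quotient, which almost all these reflections essentially invert. Close to the claimed bounds only a few signatures can occur, and for those we count exactly.

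\subsection{Notation and conventions}
\begin{enumerate}[-]
\item A bar over a complex manifold or variety denotes the conjugate complex structure.
\item A holomorphic map is totally geodesic if it sends parametrized geodesics to parametrized geodesics.
\item If $x$ acts on a group $A$, its group of fixed points is $C_A(x)$. If $A$ is abelian, $A^2$ is the subgroup of squares and $A[2]$ is the $2$-torsion subgroup.
\item If $L$ is a group of isometries of the upper half-plane $\Hp$, then $L^+$ is its orientation-preserving subgroup.
\end{enumerate}

\section{Real bialgebraic subvarieties in arbitrary dimension}\label{sec:higher}

\subsection{Setting}
Let $X=\Gamma\backslash\cD$ be locally symmetric. Let $\Lambda$ be the commensurator of $\Gamma$ in the group of holomorphic and antiholomorphic automorphisms of $\cD$. We use the following known facts.
\begin{enumerate}[(A)]
\item The variety $X$ is quasi-projective \cite{BB66,Mok12}, and holomorphic maps from smooth quasi-projective varieties to $X$ are algebraic \cite[Theorem A]{Den23}. In particular, an antiholomorphic involution of $X$ defines a real model. The group $\Aut(X)$ is finite.
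\item A lattice in $\Aut(\cD)^0$ contains with finite index a product of irreducible lattices. An irreducible lattice has non-discrete projection to every proper non-trivial factor \cite[Chapter V]{Rag72}.
\item Let $\Gamma$ be irreducible. If it is arithmetic, then $\Lambda\cap\Aut(\cD)^0$ is dense in $\Aut(\cD)^0$. Otherwise $\cD$ is a ball and $[\Lambda:\Gamma]$ is finite \cite{Mar91}.
\item A non-arithmetic ball quotient has finitely many maximal elements among its proper totally geodesic subvarieties of positive dimension \cite{BU23,BFMS23}.
\item A polarized real variation of Hodge structure on a smooth connected quasi-projective variety has semisimple monodromy, and the monodromy invariants form a constant subvariation \cite[\S7]{Sch73}, \cite[\S\S1.11--1.13]{Del87}. No integral structure is required; see also \cite{SS22}.
\end{enumerate}

\subsection{A statement in complex bialgebraic geometry}
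For arithmetic lattices, the next result is due to Ullmo and Yafaev \cite{UY11}. We adapt their argument to arbitrary lattices.

\begin{proposition}\label{prop:cx}
Let $Z\subset X$ and $\hat Z\subset\C^n$ be irreducible subvarieties of the same dimension. Assume that $p(U)\subset Z$ for some non-empty open subset $U$ of $\hat Z\cap\cD$. Then the irreducible components of $p^{-1}(Z)$ are the $\Gamma$-translates of a complete totally geodesic complex submanifold $E\subset\cD$. The stabilizer of $E$ in $\Gamma$ acts on $E$ with finite covolume.
\end{proposition}

\begin{proof}
Let $Z^\circ$ be the smooth locus of $Z$. The group $\Gamma$ permutes transitively the connected components of $p^{-1}(Z^\circ)$, whose closures are the irreducible components of $p^{-1}(Z)$. One connected component $E^\circ$ shares a non-empty open subset with $U$, hence lies in $\hat Z$. Let $\Delta\subset\Gamma$ be its stabilizer, and fix $o\in E^\circ$.

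Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at $o$ of the Lie algebra of $\Aut(\cD)$. For $z\in\cD$, let $\rho_z\colon U(1)\to\Aut(\mathfrak g)$ be the group of rotations about $z$. The $\rho_z$ define a polarized real variation of Hodge structure on $X$, whose monodromy group over $Z^\circ$ is $\Delta$. Let $H$ be the identity component of the Zariski closure of $\Delta$ in $\Aut(\mathfrak g)$.

We apply (E) on a finite cover of $Z^\circ$. The group $H$ is reductive, so it is the pointwise stabilizer of its invariants in the tensor powers of $\mathfrak g$. For $z\in E^\circ$, the rotations $\rho_z$ preserve these spaces of invariants and act on them independently of $z$. Hence $\rho_o$ normalizes $H$, and $\rho_z(-1)\rho_o(-1)\in H(\R)$.

By the first property, the Lie algebra $\mathfrak h$ of $H$ is the sum of $\mathfrak h\cap\mathfrak k$ and of the complex subspace $\mathfrak h\cap\mathfrak p$ of $\mathfrak p$. Thus
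\[
E=H(\R)^0o=\exp(\mathfrak h\cap\mathfrak p)o
\]
is a complete totally geodesic complex submanifold. If $z=\exp(v)o\in E^\circ$ with $v\in\mathfrak p$, the second property reads $\exp(2v)\in H(\R)$. Since $H$ is algebraic and $\mathrm{ad}\,v$ is diagonalizable over $\R$, we get $v\in\mathfrak h$. Therefore $E^\circ\subset E$.

On the other hand, $\Delta$ preserves the Zariski closure of $E^\circ$ in the compact dual of $\cD$, so $H$ does too. This closure has the dimension of $\hat Z$. Hence $\dim E=\dim Z$, and $E$ is the closure of $E^\circ$ in $\cD$.

Finally, take a normal crossing compactification of $Z^\circ=\Delta\backslash E^\circ$. By the Ahlfors--Schwarz lemma, near the boundary the metric of $X$ is bounded by a multiple of the Poincar\'e metric on a product of discs and punctured discs. So the volume is finite.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

\subsubsection{Base change}\label{sss:bc}
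We have $Y_\C=X\times\bar X$, uniformized by $\cD\times\bar\cD\subset\C^n\times\bar\C^n$. The last space is the complexification of $\R^{2n}$, embedded diagonally, and complex conjugation is the map $s(x,y)=(y,x)$.

Let $W$ be bialgebraic of dimension $d$. We shrink $S$ so that it is a connected open subset of the smooth real locus of a geometrically irreducible $d$-dimensional variety $\hat W\subset\mathbb A^{2n}_\R$. The set $p(S)$ is Zariski dense in $W$, so $W_\C$ is irreducible. By the identity principle, $p\times p$ sends a neighbourhood of $S$ in $\hat W(\C)$ into $W_\C$.

Thus Proposition \ref{prop:cx} applies to $W_\C$. The connected analytic manifold $S$ lies in one irreducible component $E$ of the preimage of $W_\C$. Fix $o\in S$. The totally geodesic submanifolds $E$ and $s(E)$ both have tangent space $T_oS\otimes\C$ at $o$, hence $s(E)=E$.

\subsubsection{Splitting the domain}
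The manifold $E$ is a Hermitian symmetric space. It has no flat factor, as it is bounded. The projections $\pr_1\colon E\to\cD$ and $\pr_2\colon E\to\bar\cD$ are holomorphic and totally geodesic. So the kernels of their differentials are parallel distributions, and they meet trivially. By the de Rham decomposition,
\[
E=E_1\times E_1'\times E_2,
\]
where $E_1$ is tangent to $\ker d\pr_2$ and $E_1'$ is tangent to $\ker d\pr_1$. The involution $s$ exchanges $E_1$ and $E_1'$. It induces on $E_2$ an antiholomorphic involution $\sigma$ with a fixed point.

The map $\pr_1$ factors through a totally geodesic immersion $\tilde f\colon E_1\times E_2\to\cD$. This is a closed embedding, because it commutes with the exponential maps. As $S$ is fixed by $s$, we have $S\subset\tilde f(E_1\times E_2^\sigma)$.

\subsubsection{Splitting the lattice}
Write $\Aut(E)^0=G_1\times G_1'\times G_2$. The stabilizer of $E$ in $\Gamma\times\Gamma$ acts freely on $E$. Its elements acting through $\Aut(E)^0$ form a lattice $\Delta$, normalized by $s$.

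The image of $\Delta$ in $G_1\times G_2$ acts on $\tilde f(E_1\times E_2)$ through elements of $\Gamma$, so it is discrete. By symmetry, so is its image in $G_1'\times G_2$. By (B), each irreducible factor of $\Delta$ lies in one of the three groups $G_1$, $G_1'$, $G_2$. Therefore $\Delta_i=\Delta\cap G_i$ is a lattice in $G_i$ for $i=1,2$, and $\sigma$ normalizes $\Delta_2$.

Put $X_i=\Delta_i\backslash E_i$. By (A), $\sigma$ defines a real model $V$ of $X_2$, which has a real point, and $\tilde f$ induces an algebraic immersion $f\colon X_1\times X_2\to X$. The map $f$ is Lipschitz and injective on fundamental groups. Hence the injectivity radius of $X_1\times X_2$ is bounded below on the preimage of a compact set. As the volume is finite, this preimage is compact. So $f$ is proper, hence finite.

The image of $(\Res X_1)\times V$ in $Y$ is irreducible, has dimension $2\dim E_1+\dim E_2=d$ and contains $p(S)$. It is therefore equal to $W$.

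\subsubsection{The converse}
Suppose that $X_1$, $V$ and $f$ are given. Lift $f$ to $\tilde f\colon E_1\times E_2\to\cD$. Lift complex conjugation on $X_2$, at a real point, to an involution $\sigma$ of $E_2$. Automorphisms of bounded symmetric domains are rational maps, so we may assume that $\tilde f$ and $\sigma$ preserve the origins.

The map $\tilde f$ commutes with the exponential maps and has $\C$-linear differential. So it commutes with the rotations about the origin, which forces it to be linear. Likewise $\sigma$ is conjugate-linear. Hence $S=\tilde f(E_1\times E_2^\sigma)$ is semialgebraic. It has the dimension of $W$, and $p(S)\subset W(\R)$. \qed

\subsection{Proof of Theorem \ref{thm:dich}}

\begin{corollary}\label{cor:cosets}
Let $\Gamma$ be irreducible. Full bialgebraic subvarieties are in bijection with the double cosets $\Gamma\sigma\Gamma$, where $\sigma\in\Lambda$ is an antiholomorphic involution. The group $\Aut(X)$ acts on these double cosets by conjugation. Every other bialgebraic subvariety lies in $\Res Z$ for a proper totally geodesic subvariety $Z\subset X$ of positive dimension.
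\end{corollary}

\begin{proof}
Write $W$ as in Theorem \ref{thm:class}. The set $W(\R)$ is Zariski dense in $W_\C$, whose first projection is the image $Z$ of $f$. So $Z$ is the complex Zariski closure of $W(\R)$, and $W$ is full if and only if $f$ is a finite \'etale cover. In that case $X_1$ or $X_2$ is a point, by irreducibility, and it must be $X_1$ because $W\neq Y$. Then $W_\C$ is the image of the graph of an antiholomorphic involution $\sigma\in\Lambda$.

Conversely, such an involution has a fixed point in $\cD$, by Cartan's theorem. It therefore defines a real model of $(\Gamma\cap\sigma\Gamma\sigma)\backslash\cD$ with a real point. Two graphs have the same image in $X\times\bar X$ if and only if they are $(\Gamma\times\Gamma)$-translates of each other, by Proposition \ref{prop:cx}. This means that the two double cosets agree.
\end{proof}

\subsubsection{The locally symmetric case}
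Point (1) follows from Theorem \ref{thm:class} and the proof of the corollary.

Suppose that $\Gamma$ is not arithmetic. By (C) there are finitely many full bialgebraic subvarieties. If $Z$ is a proper totally geodesic subvariety of positive dimension, then $\Res Z$ is bialgebraic. So a maximal bialgebraic subvariety that is not full equals $\Res Z$ for one of the finitely many subvarieties in (D).

Suppose that $\Gamma$ is arithmetic, and let $W$ and $S$ be as in \S\ref{sss:bc}. A holomorphic element $g\in\Lambda$ defines a finite algebraic correspondence on $X$. Hence the Zariski closure of $p(gS)$ in $Y$ is bialgebraic, and it is full if $W$ is. By (C), the union of the sets $p(gS)$ is dense in $X$, so it is not contained in finitely many proper subvarieties of $Y$. As $\Aut(X)$ is finite, this proves (2) and (3).

\subsubsection{The abelian case}
Let $X=\C^n/\Omega$ be simple and let $W$ be bialgebraic. The base change argument of \S\ref{sss:bc} and Ax's theorem \cite{Ax72} show that $W_\C$ is a translate of an abelian subvariety of $X\times\bar X$. After translating by a real point, we may assume that it is an abelian subvariety. It is proper, non-zero and stable under $s$, so by simplicity both projections are isogenies. Its Lie algebra is therefore the graph of a conjugate-linear involution of $\C^n$ preserving $\Omega\otimes\Q$.

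Let $\Sigma$ be the set of these involutions. Each $\sigma\in\Sigma$ gives a full bialgebraic subvariety, and a real model of $\C^n/(\Omega\cap\sigma\Omega)$. Conversely, a cover $X'$ as in (1) gives an element of $\Sigma$. This proves (1). The equivalence classes are the orbits of $\Aut(X,0)$ acting on $\Sigma$ by conjugation.

Fix $\sigma\in\Sigma$, and let $D$ be the division algebra $\mathrm{End}(X)\otimes\Q$. Every element of $\Sigma$ has the form $a\sigma$ with $a\in D$. If $\sigma$ commutes with $D$, then $a^2=1$, so $\Sigma=\{\pm\sigma\}$. Otherwise there is $a\in D^\times$ with $\sigma a=-a\sigma$. The involutions
\[
(k+a)\sigma(k+a)^{-1}=(k+a)(k-a)^{-1}\sigma,\qquad k\geq1,
\]
differ from $\sigma$ and converge to it, so their denominators with respect to $\Omega$ are unbounded. The denominator is constant on $\Aut(X,0)$-orbits, so there are infinitely many orbits. This proves (2).

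\subsubsection{Ball quotients without bialgebraic subvarieties}
Let $F$ be an imaginary quadratic field. Let $D\subset M_\ell(\C)$ be a central division algebra of degree $\ell$ over $F$, with an involution of the second kind whose unitary group has signature $(\ell-1,1)$. Let $\Gamma$ be a neat arithmetic subgroup of the special unitary group. As $\ell$ is prime, proper $F$-subalgebras of $D$ are commutative. So every non-abelian subgroup of $\Gamma$ spans $D$ over $F$.

A proper totally geodesic subvariety of positive dimension would give a non-abelian subgroup of $\Gamma$ preserving a proper non-zero subspace of $\C^\ell$. This is impossible.

An antiholomorphic element of $\Lambda$ would be induced by a conjugate-linear automorphism of $\C^\ell$. Conjugation by it would send a finite index subgroup of $\Gamma$ into $\Gamma$, and hence would induce an $F$-antilinear automorphism of $D$. Composing with the involution would give $D\simeq D^{\mathrm{op}}$ over $F$. This is impossible, since $D$ has order $\ell$ in the Brauer group. Point (4) now follows from Corollary \ref{cor:cosets}. \qed

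\section{Counting bialgebraic curves on non-arithmetic curves}\label{sec:count}

\subsection{Setting and preliminaries}
Let $X=\Gamma\backslash\Hp$ be non-arithmetic, and write $e=-\chi(X)$, $b=b(X)$ and $c=c(X)$. The commensurator $\Lambda$ is a lattice. We call a coset or a double coset \emph{real} if it contains a reflection. By Corollary \ref{cor:cosets}, $b$ is the number of real double cosets of $\Gamma$ in $\Lambda$, and $c$ is the number of their orbits under the normalizer of $\Gamma$ in $\Lambda^+$.

For a Fuchsian lattice $P$ of signature $(g_0;m_1,\dots,m_k)$, with $2\leq m_i\leq\infty$, put
\[
\mu(P)=2g_0-2+\sum_i(1-1/m_i)\geq1/42 .
\]
We omit $g_0$ when it is zero. The function $\mu$ is proportional to the covolume, and $\mu(\Gamma)=e$. Thus $b\leq[\Lambda^+:\Gamma]=e/\mu(\Lambda^+)\leq42e$.

\subsubsection{External inputs}\label{sss:inputs}
\begin{enumerate}[(i)]
\item (Takeuchi \cite{Tak77}.) The group $(2,3,m)$ is non-arithmetic for $30<m<\infty$. The group $(2,4,m)$ is non-arithmetic for $12<m<\infty$, $m\neq18$. The group $(2,\infty,\infty)$ is arithmetic. So is every Fuchsian lattice with $\mu\leq1/12$ or $\mu=1/8$, namely $(2,3,m)$ for $7\leq m\leq12$, $(2,4,5)$, $(2,4,6)$, $(3,3,4)$, $(2,3,24)$ and $(2,4,8)$.
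\item (Schlichting \cite{Sch80}, Bergman--Lenstra \cite{BL89}.) Let $\Gamma\subset L$ be groups with $[\Gamma:\Gamma\cap x\Gamma x^{-1}]\leq d$ for all $x\in L$. There is a normal subgroup $K$ of $L$ such that $[\Gamma:\Gamma\cap K]$ and $[K:\Gamma\cap K]$ are bounded in terms of $d$.
\item (Neumann \cite{Neu89}.) Let $Q$ be a finite group with at least $\varepsilon|Q|$ conjugacy classes. It has a normal subgroup whose index, and the order of whose commutator subgroup, are bounded in terms of $\varepsilon$.
\end{enumerate}

\begin{lemma}\label{lem:max}
The following groups are maximal among Fuchsian lattices: $(2,3,m)$ and $(2,4,m)$ for $12<m<\infty$; $(2,m,\infty)$ for $3\leq m<\infty$; and non-arithmetic groups of signature $(2,2,2,4)$.
\end{lemma}

\begin{proof}
A lattice with an element of order $m$ has $\mu\geq1/6-1/m$. If it also has a cusp, then $\mu\geq1/2-1/m$. Passing to a strictly larger lattice divides $\mu$ by at least two, which settles the triangle groups. A lattice strictly containing $(2,2,2,4)$ has $\mu=1/(4k)$ with $k\geq2$, so it is arithmetic by (i).
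\end{proof}

The next lemma is classical, cf. \cite{LM72}.

\begin{lemma}\label{lem:inv}
Suppose that an automorphism of a finite group $B$ inverts a proportion $\theta$ of its elements. If $\theta>3/4$, then $B$ is abelian and the automorphism is the inversion. If $\theta>11/16$ and $B$ is not abelian, then its quotient by its centre is $(\Z/2)^2$.
\end{lemma}

\begin{proof}
Let $I$ be the set of inverted elements; it generates $B$. For $x\in I$, the set $I\cap x^{-1}I$ lies in $C_B(x)$ and has density at least $2\theta-1$. If $\theta>3/4$, then $x$ is central, and the first claim follows.

If $\theta>11/16$ and $x\in I$ is not central, then $C_B(x)$ has index two. More than $3/4$ of its elements are inverted, so it is abelian. If $x,y\in I$ do not commute, then $C_B(x)\cap C_B(y)$ is central, with quotient $(\Z/2)^2$.
\end{proof}

\subsection{Two families of curves}

\begin{proposition}\label{prop:wiman}
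Let $q=2g+1\geq17$. The curve $y^2=x^q-1$ is non-arithmetic, and $b=2q+2\gcd(3,q)$.
\end{proposition}

As $q=e+3$, this is the value in Theorem \ref{thm:count}(1).

\begin{proof}
Let $T$ be generated by the reflections $s_1,s_2,s_3$ in the sides of an equilateral triangle with angles $\pi/q$. Then $\Lambda=T\rtimes S_3$ is the reflection group of a triangle with angles $\pi/2$, $\pi/3$, $\pi/(2q)$. By (i) and Lemma \ref{lem:max}, it is non-arithmetic and equal to its commensurator.

Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $(\Z/q)^3$. We let $\Lambda$ act on the affine plane $x_1+x_2+x_3=1$: the element $s_i$ acts by $x\mapsto2\epsilon_i-x$, and $S_3$ permutes the coordinates. The image is $M\rtimes(S_3\times\{\pm1\})$, where $M$ is the group of vectors with sum zero. The preimage of $M$ is $T^+$.

Let $M_0=\langle(-2,1,1)\rangle$ be the kernel of $x_2-x_3\colon M\to\Z/q$, and let $\Gamma$ be its preimage in $\Lambda$. The rotations $s_1s_2$, $s_2s_3$, $s_3s_1$ map to the units $-2,4,-2$ of $\Z/q$. So $\Gamma$ is torsion-free and uniformizes $w^q=x(x-1)$, which is our curve.

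The linear part $\lambda$ of a reflection is $-1$ or a transposition. The double cosets with linear part $\lambda$ form a torsor under $M/(M_0+\lambda M_0)$. They are all real, because conjugation by $M$ translates a reflection by $(1-\lambda)M$, and $(1-\lambda)M+M_0=M$. For $\lambda=-1$ and $\lambda=(23)$, there are $q$ of them. For $\lambda=(12)$ and $\lambda=(13)$, the image of $\lambda M_0$ in $\Z/q$ is generated by $3$, so there are $\gcd(3,q)$.
\end{proof}

\subsubsection{The groups $\Lambda_q$}\label{sss:Lq}
Let $\Lambda_q$ be the triangle group generated by reflections $\alpha,\beta,\kappa$ with $(\alpha\beta)^q=(\alpha\kappa)^2=(\beta\kappa)^4=1$. Put
\[
u=\alpha\beta,\qquad t=(\beta\kappa)^2,\qquad j=\alpha\kappa .
\]
The subgroup $P=\langle u,t\rangle$ is normal and has signature $(2,q,q)$, the elements $t,u,ut$ having orders $2,q,q$. The quotient $\Lambda_q/P$ is represented by $1,j,\alpha,\kappa$, and
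\begin{equation}\label{eq:rel}
\begin{gathered}
\alpha u\alpha=u^{-1},\qquad \kappa u\kappa=ut,\qquad juj=tu^{-1},\\
\kappa t\kappa=t,\qquad \alpha t\alpha=jtj=utu^{-1}.
\end{gathered}
\end{equation}
If $q>12$ and $q\neq18$, then $\Lambda_q$ is the commensurator of $P$, by (i) and Lemma \ref{lem:max}.

\begin{proposition}\label{prop:ab}
Suppose that $\Lambda=\Lambda_q$ and that $\Gamma_0=\Gamma\cap P$ contains $[P,P]$. Then $b\leq\max(2e+6,\frac32e+8)$ and $c\leq\frac32e+5$. Moreover, for $g\geq4$ the curve $y^2=(x^2-1)T_{2g}(x)$ is non-arithmetic and has $b=c=3g+2$.
\end{proposition}

\begin{proof}
Since $\Gamma_0$ is torsion-free, $t$, $u$ and $ut$ keep their orders in $B=P/\Gamma_0$. So $q$ is even, and there are two possibilities:
\begin{enumerate}[(a)]
\item $B=\langle u\rangle\times\langle t\rangle$ has order $2q$;
\item $B=\langle u\rangle$ has order $q$, with $t=u^{q/2}$ and $4\mid q$.
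\end{enumerate}
In both cases $\Gamma_0$ is normal in $\Lambda$, by \eqref{eq:rel}. The images of the reflections in $G=\Lambda/\Gamma_0$ form the set
\[
\alpha B^2\cup\alpha uB^2\cup\alpha utB^2\cup\{\kappa,\kappa t\}.
\]
It has $3q/2$ elements in $\alpha B$ in case (a), and $q$ in case (b).

If $\Gamma=\Gamma_0$, then $c\leq3$. In case (a) we have $e=q-4$ and $b=\frac32e+8$. In case (b) we have $e=q/2-2$ and $b=2e+6$.

Otherwise $\Gamma/\Gamma_0$ is generated by an involution $\gamma=u^it^aj$. As $\gamma^2=t^i$, the integer $i$ is even. The conjugates of $j$ form the set $\langle u^2t\rangle j$, and $\gamma$ is not one of them because $\Gamma$ is torsion-free. Hence $t\notin\langle u^2t\rangle$, and after conjugating $\Gamma$ we may assume $\gamma=tj$.

The orientation-reversing double cosets now correspond to the orbits of $\alpha y\mapsto\alpha\,jyj$ on $\alpha B$. The reflections $\kappa=\alpha t\gamma$ and $\kappa t=\alpha\gamma$ give the orbits $\{\alpha t\}$ and $\{\alpha\}$. We also have $\Aut(X)\simeq C_B(j)$.

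In case (a), the condition $t\notin\langle u^2t\rangle$ gives $4\mid q$. We have $e=q/2-2$ and $C_B(j)=\langle u^{q/2},t\rangle$. This group is central in $G$, so $c=b$. Exactly two of the $3q/2$ reflections in $\alpha B$ are fixed, namely $\alpha$ and $\alpha u^{q/2}$. Adding the orbit $\{\alpha t\}$, we obtain
\[
c=b=\tfrac12\left(\tfrac32q+2\right)+1=\tfrac32e+5 .
\]

In case (b), $e=q/4-1$ is even because $X$ is compact. So $q/4$ is odd and $C_B(j)=\langle u^{q/4}\rangle$. Thus $b=(q+4)/2=2e+4$. Conjugation by $u^{q/4}$ sends $\alpha y$ to $\alpha yt$. It fixes only the orbits with $jyj=yt$, of which there are at most two. Hence $c\leq e+3$.

Finally, let $q=4g$. The curve $[P,P]\backslash\Hp$ is $y^2=x^{4g}+1$, with $B$ acting by $(x,y)\mapsto(\zeta x,\pm y)$ for $\zeta^{4g}=1$. The involution $(x,y)\mapsto(1/x,-y/x^{2g})$ has no fixed point and does not lie in $B$. So the quotient is in case (a), with $\Gamma\neq\Gamma_0$. The invariant functions $w=(x+1/x)/2$ and $v=y(x-1/x)/x^g$ identify it with $v^2=8(w^2-1)T_{2g}(w)$.
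\end{proof}

\subsection{The structure of curves with many bialgebraic curves}
From now on we consider a sequence of non-arithmetic curves with $e\to\infty$ and $b\geq\frac32e$. We omit the index and pass to subsequences freely. The words ``bounded'' and ``almost all'' (all but a proportion tending to zero) refer to the sequence.

Note that $\mu(\Lambda^+)\leq1$. So $\Lambda$ and its subgroups of bounded index have bounded covolume, hence a bounded number of conjugacy classes of reflections.

\begin{lemma}\label{lem:LK}
There are a group $L$ with $\Gamma\subset L\subset\Lambda$ and a normal subgroup $K\subset L^+$ of $L$ such that $[\Lambda:L]$, $[\Gamma:\Gamma\cap K]$ and $[K:\Gamma\cap K]$ are bounded, and only $o(e)$ double cosets of $\Gamma$ lie outside $L$.
\end{lemma}

\begin{proof}
Let $\deg x=[\Gamma:\Gamma\cap x\Gamma x^{-1}]$, the number of cosets in $\Gamma x\Gamma$. It is submultiplicative, and $\deg x^{-1}=\deg x$ by comparison of covolumes. As $[\Lambda:\Gamma]\leq84e$, at most $84e/d$ double cosets have degree greater than $d$.

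For $d\geq168$, the symmetric set $S_d=\{x\in\Lambda\mid\deg x\leq d\}$ therefore contains at least $e/2$ cosets of $\Gamma$. So it has density at least $1/168$ in $\Lambda$, and the group $L_d$ it generates has index at most $168$. Every element of $L_d$ is a product of at most $504$ elements of $S_d$. Otherwise, every third prefix of a shortest word would give $169$ disjoint translates of $S_d$. So the degree is at most $d^{504}$ on $L_d$.

By a diagonal argument, we may assume that for each $d$ the index $[\Lambda:L_d]$ is eventually constant along the sequence. These constants are non-increasing in $d$, so they stabilize at some $d_0$. Put $L=L_{d_0}$. For each $d$, the group $L$ eventually contains $S_d$, which gives the last assertion. We obtain $K$ from (ii), intersecting it with $L^+$.
\end{proof}

\begin{lemma}\label{lem:P}
We can choose $K$ as above, a normal subgroup $P$ of $L$ of bounded index with $K\subset P\subset L^+$, and a reflection $r\in L$, such that:
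\begin{enumerate}
\item the group $A=P/K$ is abelian, and $|C_A(x)|=o(e)$ for $x\in L^+\smallsetminus P$;
\item the group $C_A(r)$ has bounded order, and $rP$ is central in $L/P$;
\item all but $o(e)$ real double cosets of $\Gamma$ contain a reflection lying in $rP$.
\end{enumerate}
\end{lemma}

\begin{proof}
The order of $Q=L/K$ lies between two positive multiples of $e$. Each coset of $K$ meets a bounded number of cosets of $\Gamma$. So the images of reflections make up a proportion of $Q$ that is bounded away from zero.

By the Frobenius--Schur formula, the number of involutions in $Q$ is at most $\sum_\chi\chi(1)\leq\sqrt{k(Q)|Q|}$, where $k(Q)$ is the number of conjugacy classes (cf. \cite{Man94}). Thus (iii) applies. After enlarging $K$ by a bounded index, we get a normal subgroup $P\subset L^+$ of bounded index with $A=P/K$ abelian.

We may assume that $L/P$ is a fixed finite group and that, for each $x\in L/P$, the index $[A:C_A(x)]=|(x-1)A|$ is bounded or tends to infinity. The elements of $L^+$ for which it is bounded form a normal subgroup $P'$ of $L$. The centre of $P'/K$ has bounded index. By Schur's theorem, its commutator subgroup $K'/K$ has bounded order. The equivariant map $A\to P'/K'$ has bounded kernel, so replacing $(P,K)$ by $(P',K')$ gives (1).

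We may also assume that each $|C_A(x)|$ is bounded or tends to infinity. The conjugacy class in $Q$ of a reflection $r$ has at most $|Q|/|C_A(r)|$ elements. Hence the reflections with unbounded $|C_A(r)|$ account for $o(e)$ double cosets.

If $|C_A(r)|$ is bounded, so is the order of its subgroup $(1+r)A$, and $r$ inverts a subgroup of $A$ of bounded index. By (1), the product of two such reflections lies in $P$. They therefore lie in a single coset $rP$. This coset is central in $L/P$, because these reflections form a set stable under conjugation.
\end{proof}

\subsubsection{}
Put $R=P\cup rP$, $\Gamma_0=\Gamma\cap P$ and $h=[\Gamma:\Gamma_0]$. Let $\theta\leq1$ be the number of real double cosets of $\Gamma_0$ in $rP$, divided by $[P:\Gamma_0]=he/\mu(P)$. We may assume that $\theta$ tends to a limit $\theta_\infty$.

\begin{lemma}\label{lem:b}
We have $b=\theta e/\mu(P)+o(e)$.
\end{lemma}

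\begin{proof}
As $rP$ is central in $L/P$, the double cosets of $\Gamma$ meeting $rP$ correspond to the orbits of $\Gamma/\Gamma_0$ acting by conjugation on $\Gamma_0\backslash rP/\Gamma_0$.

Suppose that $\Gamma_0x\Gamma_0$ has a non-trivial stabilizer. Then $x^{-1}\delta x=\delta'$ for some $\delta,\delta'\in\Gamma\smallsetminus\Gamma_0$. There are boundedly many possibilities for the images of $\delta$ and $\delta'$ in $L/K$. For each of them, $xK$ is confined to a coset of $C_A(\delta)$. By Lemma \ref{lem:P}(1), the action is therefore free outside $o(e)$ double cosets. We conclude by Lemma \ref{lem:P}(3).
\end{proof}

\begin{lemma}\label{lem:sign}
There is $m\in\{2,3\}$ such that $P$ has signature $(1;m)$, or $(m,q,q')$ with $q\leq q'\leq\infty$ and $q\to\infty$. In particular $\mu(P)\to1-1/m$ and $\theta_\infty\geq\frac32(1-1/m)$. The group $R$ has at most two conjugacy classes of reflections in the first case, and at most three in the second.
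\end{lemma}

\begin{proof}
By Lemma \ref{lem:b}, $\mu(P)\leq2/3+o(1)$. In positive genus this leaves $(1;2)$ and $(1;3)$. In genus zero there are between three and five periods. The group $A$ has unbounded order and is generated by any set of all but one of the canonical generators. So at least two periods tend to infinity, the value $\infty$ being allowed. The bound on $\mu(P)$ leaves room for just one more period, equal to $2$ or $3$.

Consider the fixed locus of $r$ on $P\backslash\Hp$, with the cone points removed. Each component determines a conjugacy class of reflections of $R$, and all classes arise in this way. There are at most two components on a torus with one marked point, and at most three on a sphere with three marked points.
\end{proof}

\begin{lemma}\label{lem:tri}
Let $N$ be the normalizer of $\Gamma_0$ in $P$. One of the following holds.
\begin{enumerate}[(I)]
\item The group $\Gamma_0$ is normal in $R$, the quotient $B=P/\Gamma_0$ is abelian and inverted by $r$, and $P$ is a triangle group.
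\item The group $\Gamma_0$ is normal in $R$, the quotient of $B=P/\Gamma_0$ by its centre is $(\Z/2)^2$, and $\theta_\infty=3/4$.
\item We have $[P:N]=2$ and $\theta_\infty=3/4$. The group $\Gamma_0$ has exactly one other conjugate $\Gamma_0'$ in $R$, and it has index two in $\Gamma_2=\Gamma_0\Gamma_0'\subset N$. The groups $N/\Gamma_0$ and $B_2=P/\Gamma_2$ are abelian, and $|B_2[2]|\leq2$.
\end{enumerate}
In cases (II) and (III) we have $m=2$.
\end{lemma}

\begin{proof}
Let $k=[P:N]$. The elements of $rP$ normalizing $\Gamma_0$ form a coset of $N$, or there are none. Every other double coset contains at least two cosets. Hence
\[
\theta\leq\frac1k+\frac12\left(1-\frac1k\right),
\]
and $\theta\leq1/2$ if no element of $rP$ normalizes $\Gamma_0$. As $\theta_\infty\geq3/4$, we get $k\leq2$, and some element of $rP$ normalizes $\Gamma_0$.

If $k=1$, then $r$ inverts a proportion at least $\theta$ of $B$, and we apply Lemma \ref{lem:inv}. If $B$ is abelian, the inverted elements form a subgroup, which must be $B$. Moreover $P$ does not have signature $(1;m)$: its elliptic generator would be a commutator, and would lie in the torsion-free group $\Gamma_0$.

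If $k=2$, then $\theta_\infty=3/4$, and the displayed inequality is asymptotically an equality. Thus almost all normalizing cosets are real, and $N/\Gamma_0$ is abelian by Lemma \ref{lem:inv}. The double coset of a non-normalizing element $x$ is $x\Gamma_2$. So $[\Gamma_2:\Gamma_0]=2$, and almost all these double cosets are real.

The group $\Gamma_2$ is normal in $R$, and we have shown that almost all of its cosets in $rP$ are real. By Lemma \ref{lem:inv}, $B_2$ is abelian and inverted by $r$. The conjugacy classes in $rB_2$ are then the cosets of $B_2^2$. At most three of them are real, by Lemma \ref{lem:sign}. Hence $|B_2[2]|=[B_2:B_2^2]\leq2$.

The last assertion follows from Lemma \ref{lem:sign}.
\end{proof}

\subsubsection{}\label{sss:h}
The group $\Gamma/\Gamma_0$ acts faithfully and holomorphically on the orbifold $P\backslash\Hp$. So if $P$ is a triangle group and $h>1$, then $q=q'$, $h=2$, and the cone point of order $m$ is fixed. Note also that $q<\infty$ when $m=2$, by (i).

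\subsection{Proof of Theorem \ref{thm:count}(1)}
By Proposition \ref{prop:wiman}, it suffices to show that a sequence with $b\geq2e+8$ and $e\to\infty$ has a subsequence consisting of curves $y^2=x^q-1$ with $q$ odd.

Lemmas \ref{lem:b} and \ref{lem:sign} give $m=2$ and $\theta_\infty=1$, so we are in case (I). The abelian group $B$ is generated by elements $t$ and $u$ of orders $2$ and $q$. If $q'$ is finite, then $ut$ has order $q'$.

If $q'=\infty$, then $\Lambda^+=P$ by Lemma \ref{lem:max}. So $\Gamma=\Gamma_0$, and $b\leq|B|=2e+2|B|/q\leq2e+4$. This is a contradiction.

If $q'<\infty$ and $q$ is even, then $q'=q$ and $\Lambda=\Lambda_q$. This contradicts Proposition \ref{prop:ab}.

Therefore $q$ is odd, $q'=2q$ and $B=P/[P,P]\simeq\Z/2q$. By \S\ref{sss:h} we have $\Gamma=\Gamma_0=[P,P]$, which uniformizes $y^2=x^q-1$. \qed

\subsection{Proof of Theorem \ref{thm:count}(2)}
The equality statement is part of Proposition \ref{prop:ab}. For the inequality, suppose that there is a sequence with $e\to\infty$ and $c>\frac32e+5$. Since $b\geq c$, the previous lemmas apply.

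\subsubsection{First reductions}
If $h=1$, then $\Gamma$ is normalized by $N$, which has bounded index in $\Lambda$. So $c$ is bounded, which is absurd. Hence $h>1$.

Suppose that $m=3$. We are in case (I), with $h=2$. Let $t\in B$ be the image of the canonical generator of order three. As $\Gamma$ fixes the corresponding cone point and $B$ is abelian, $t$ commutes with $\Gamma/\Gamma_0$. So it defines an automorphism of $X$. We have $txt^{-1}=t^2x\neq x$ for all $x\in rB$, so $t$ preserves no subset of $rB$ with one or two elements. It therefore acts freely on the double cosets of $\Gamma$ meeting $rP$. This gives $c\leq b/3+o(e)\leq e/2+o(e)$, a contradiction.

Hence $m=2$, and we are in one of two situations.
\begin{enumerate}[-]
\item \emph{The torus case.} The group $P$ has signature $(1;2)$. The involution $-1$ of the torus gives a lattice of signature $(2,2,2,4)$ containing $P$ with index two. By Lemma \ref{lem:max}, this lattice is $\Lambda^+$.
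\item \emph{The triangle case.} The group $P$ has signature $(2,q,q)$ and $\Lambda=\Lambda_q$; we use the notation of \S\ref{sss:Lq}. We have $rP=\alpha P$, because $\kappa$ fixes the subgroup $\langle u^2,t\rangle$ of $A$, which has unbounded order.
\end{enumerate}
In both cases $h=2$, $\Lambda^+=\Gamma P$ and $\Lambda=\Gamma R$. Fix $\gamma\in\Gamma\smallsetminus\Gamma_0$. The orientation-reversing double cosets of $\Gamma$ correspond to the orbits of $\gamma$ on $\Gamma_0\backslash rP/\Gamma_0$. Case (I) is excluded by Proposition \ref{prop:ab}, so it remains to exclude (II) and (III).

\subsubsection{Case (II)}
Let $Z$ be the centre of $B$. As $r$ inverts more than half of $B$, it acts trivially on $B/Z$. So each conjugacy class of $R/\Gamma_0$ in $rB$ lies in one coset of $Z$. In the torus case this gives $\theta\leq1/2$, which is false.

We are thus in the triangle case, and we work in $\Lambda/\Gamma_0$. The commutator $z=tutu^{-1}$ is central in $B$ and has order two, and $Z=\langle u^2,z\rangle$. By \eqref{eq:rel}, $\alpha$ inverts $Z$, and
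\begin{equation}\label{eq:z}
jtj=tz,\qquad ju^2j=zu^{-2}.
\end{equation}

We claim that some $w\in C_B(\gamma)$ is not central in $R/\Gamma_0$. Write $\gamma=yj$ with $y\in B$. If $y\notin C_B(t)=Z\cup tZ$, we can take $w=t$. Otherwise, note that conjugation by $u$ exchanges $Zj$ and $tZj$, while conjugation by $t$ preserves them. After conjugating $\Gamma$, we may assume $\gamma\in Zj$, so that $C_B(\gamma)=C_B(j)$.

Suppose that this group is central in $R/\Gamma_0$. It then lies in $Z[2]$, which has order at most four. So $j$ has at least $|B|/4=|Z|$ conjugates under $B$, and half of them lie in $Zj$. On the other hand, by \eqref{eq:z} the map $y\mapsto(yj)^2$ is a homomorphism from $Z$ onto $\langle z\rangle$. So $Zj$ contains exactly $|Z|/2$ involutions. They are all conjugate to $j$, and one of them is $\gamma$. This is impossible because $\Gamma$ is torsion-free, and the claim follows.

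The element $w$ defines an automorphism of $X$. It commutes with at most half of the elements of $rB$, whereas a proportion $3/4+o(1)$ of them are real. The number of $x\in rB$ with $wxw^{-1}=\gamma x\gamma^{-1}$ is at most
\[
|C_B(\gamma^{-1}w)|\leq4|C_Z(j)|\leq16,
\]
since $j$ inverts the cyclic group $Z/\langle z\rangle$. As $|B|=(4+o(1))e$, the automorphism moves at least $(1/2-o(1))e$ bialgebraic curves. Lemma \ref{lem:b} gives $b=(3/2+o(1))e$. Hence $c\leq(5/4+o(1))e$, a contradiction.

\subsubsection{Case (III)}
The element $\gamma$ normalizes $\Gamma_0$ and $R$, hence also $\Gamma_0'$, $\Gamma_2$ and $N$. The double cosets of $\Gamma_0$ in $rP$ are of two kinds. Those normalizing $\Gamma_0$ form a torsor under $N/\Gamma_0$, and the others form a torsor under $N/\Gamma_2$. Let $f_1$ and $f_2$ be the numbers of double cosets of each kind fixed by $\gamma$. Counting all the orbits of $\gamma$, we get
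\begin{equation}\label{eq:final}
c\leq b\leq\tfrac12\left(\tfrac34[P:\Gamma_0]+f_1+f_2\right).
\end{equation}
Here $f_1$ is $0$ or $|C_{N/\Gamma_0}(\gamma)|$, and $f_2$ is $0$ or $|C_{N/\Gamma_2}(\gamma)|$.

We first check that $\gamma$ inverts $N/\Gamma_2$. In the torus case, it inverts the whole abelianization of $P$. In the triangle case, the character of $P$ with kernel $N$ takes the same value on $u$ and on $juj=tu^{-1}$. So $t\in N$, $u\notin N$ and $q$ is even. Then $N/\Gamma_2=\langle u^2,t\rangle$, which $j$ inverts. As $|B_2[2]|\leq2$, in both cases $f_2\leq2$ and $f_1\in\{0,1,2,4\}$.

In the torus case $[P:\Gamma_0]=4e$, and \eqref{eq:final} gives $c\leq\frac32e+3$, a contradiction.

In the triangle case, $B_2$ is a proper quotient of $\Z/q\times\Z/2$, so $[P:\Gamma_0]=2|B_2|\leq2q$. Therefore
\[
[P:\Gamma_0]=4e+4[P:\Gamma_0]/q\leq4e+8 .
\]
By \eqref{eq:final}, we will have the contradiction $c\leq\frac32e+5$ once we prove that $f_1+f_2\leq4$.

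Let $\Gamma_1=\Gamma_0\cap\Gamma_0'$. The group $N/\Gamma_1$ is abelian, since it embeds in $N/\Gamma_0\times N/\Gamma_0'$. The group $P/\Gamma_1$ is not abelian, since $\Gamma_0$ is not normal in $P$. It follows that $u^2$ and $z=t\cdot utu^{-1}$ are central in $P/\Gamma_1$, that $z$ has order two, and that \eqref{eq:z} holds modulo $\Gamma_1$. Being central and non-trivial, $z$ does not lie in $\Gamma_0/\Gamma_1$. Being a commutator, it lies in $\Gamma_2/\Gamma_1$. So it generates $\Gamma_2/\Gamma_0$.

Suppose that $f_1+f_2>4$, so that $f_1=4$ and $f_2>0$. The first condition means that $\gamma$ fixes every element of $N/\Gamma_0$ lying above $(N/\Gamma_2)[2]$. Comparing fixed double cosets of the two kinds, we see that $\gamma$ fixes an element $u^it^a$ of $B_2$ with $i$ odd. By \eqref{eq:rel}, this says that $u^{2i}=t$ in $B_2$.

In $N/\Gamma_0$ we thus have $u^{2i}\in\{t,tz\}$. This element has order at most two, so it is fixed by $\gamma$. But \eqref{eq:z} gives $\gamma u^{2i}\gamma^{-1}=z^iu^{-2i}=zu^{2i}$. This contradiction shows that $f_1+f_2\leq4$, and completes the proof. \qed

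\end{document}
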